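\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wtW}{\widetilde W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
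\newcommand{\mq}{\mathsf q}
\newcommand{\mt}{\mathsf t}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Fluctuations of periodic ASEP and affine Hecke walks]
{Fluctuations of periodic ASEP and affine Hecke walks of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random walks on affine Hecke algebras of arbitrary type. When the
rates are the Kac or dual Kac labels, we express the velocity, the covariance
and the whole cumulant generating function through Macdonald polynomials. In
type $A$ this refines the limit shape theorem of Bufetov and Pahuja for periodic
ASEP to a central limit theorem with explicit covariance, and gives the local
statistics at the corners of the shape. In the exceptional types it gives the
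limiting direction of Lam's walk. We also prove a large deviation principle, and
show that the limit shape theorem holds uniformly in the period.
\end{abstract}

\maketitle

\section{Introduction}

The local generators of the asymmetric simple exclusion process (ASEP) satisfy
Hecke relations \cite{ADHR}, so its multispecies version is a random walk on a
Hecke algebra \cite{Buf}. For the affine symmetric group this walk is a periodic
ASEP, in which bonds that are congruent modulo $n$ share one clock. The same walk
makes sense for every affine Weyl group. In this paper we find its velocity, its
fluctuations and its large deviations.

Let $0\le q<1$, and let $\wtW$ be an irreducible affine Weyl group with simple
reflections $s_0,\dots,s_r$ and finite Weyl group $W$. The \emph{affine Hecke
walk} $(w_t)$ moves from $w$ to $ws_i$ at rate $c_i$ if the length goes up, and at
rate $qc_i$ if it goes down.

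For $q=0$, Lam \cite{Lam} showed that the walk escapes in one of $|W|$
directions, given by an average over the stationary law of a Markov chain on $W$.
These directions were computed in type $A$ in \cite{AL}, and in types $B,C,D$,
with Kac or dual Kac labels as rates, in \cite{AALP}. Bufetov and Pahuja
\cite{BP} treated $q>0$ in type $A$. All these computations rest on correlation
formulas special to the type. We know of no earlier computation of the direction
in an exceptional type. Our main results are Theorems~\ref{thm:limits},
\ref{thm:cumulants}, \ref{thm:fluctuations} and~\ref{thm:uniform}, and we
describe those for type $A$ first.

In type $A$ all rates are $1$, and $w_t$ is a bijection of $\Z$ with
$w_t(x+n)=w_t(x)+n$. The \emph{leaders}, the periodic ASEP and its height function
are
\[
Y_i(t)=w_t^{-1}(i)\quad(1\le i\le n),\qquad
\chi_t(x)=\one_{\{w_t(x)\le0\}},\qquad
N_t(x)=\sum_{y>x}\chi_t(y).
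\]
The main theorem of \cite{BP} concerns the step initial condition $w_0=\id$. It
says that the leaders settle in a random order $Y_{a_1}>\dots>Y_{a_n}$, and that
almost surely
\begin{equation}\label{eq:BP}
\frac{Y_{a_k}(t)}t\to v_k=\frac{(1-q)(n+1-2k)}{n-1},\qquad
\frac{N_t(\floor{ut})}t\to\cH_n(u)=\frac1n\sum_{k=1}^n(v_k-u)_+,
\end{equation}
uniformly in $u$. It also identifies the local law of $\chi_t$ near $ut$ when $u$
is not one of the corners $v_k$.

For $0\le K\le L\le n$ and $d=L-K$, put
\begin{equation}\label{eq:Gamma}
\Gamma_{K,L}=\frac{2n(1-q)}{n-1}\sum_{j\ge1}j(j+d)\,
\frac{1-q^{2j+d}}{(1-q^j)(1-q^{j+d})}\,
\frac{\binom n{K-j}\binom n{L+j}}{\binom nK\binom nL}.
\end{equation}
Theorem~\ref{thm:fluctuations} shows that, from every initial affine permutation,
the vector $((Y_{a_k}(t)-v_kt)/\sqrt t)_k$ converges to a centered Gaussian vector
$G$ with
\begin{equation}\label{eq:G}
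\operatorname{Cov}(G_1+\dots+G_K,\ G_1+\dots+G_L)=\Gamma_{K,L}.
\end{equation}
This yields the joint fluctuations of $N_t$ and the local law of $\chi_t$ at all
points, corners included. The diagonal entry $\Gamma_{K,K}$ is the diffusion
constant of ASEP on a ring, found in \cite{DEM,DM}. For $q=0$, currents of two
species were studied by Bethe ansatz in \cite{DE,Can08}. We have not found the
full matrix \eqref{eq:Gamma} in the literature. Theorem~\ref{thm:uniform} removes
the assumption that the period is fixed from the limit shape theorem: for every
$\delta>0$,
\[
\lim_{t\to\infty}\ \sup_{n\ge2}\
\Pp\Bigl(\sup_{u\in\R}\bigl|t^{-1}N_t(\floor{ut})-\cH_n(u)\bigr|>\delta\Bigr)=0.
\]

In general type, let $\xi_t=w_t(0)$ be the image of the origin under the affine
map $w_t$. Theorem~\ref{thm:limits} gives, for arbitrary positive rates, a law of
large numbers, an invariance principle and a large deviation principle for
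$\xi_t$. They are governed by one analytic function $\Lambda$, the Perron
eigenvalue of a matrix of size $|W|$. Up to the action of $W$, the velocity is
$v=\nabla\Lambda(0)$, the covariance is the Hessian of $\Lambda$ at $0$, and the
rate function is the Legendre transform of $\Lambda$.

Theorem~\ref{thm:cumulants} computes $\Lambda$ when the rates are the Kac or dual
Kac labels. Write the Macdonald polynomial with parameters
$(\mq,\mt)=(e^{-\eps},q)$ as $P_\lambda=\sum_\nu m_{\lambda\nu}(\eps)x^\nu$, and
let
\begin{equation}\label{eq:moment}
\mm(\lambda;\eps)=\frac1r\cdot
\frac{\sum_\nu m_{\lambda\nu}(\eps)|\nu|^2}{\sum_\nu m_{\lambda\nu}(\eps)} .
\end{equation}
Then, for all $m\ge1$ and all dominant weights $\lambda_1,\dots,\lambda_m$,
\begin{equation}\label{eq:cumulants}
\partial_{\lambda_1}\cdots\partial_{\lambda_m}\Lambda(0)
=(1-q)\lim_{\eps\to0}\eps^{1-m}\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\,
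\mm\Bigl(\sum_{j\in J}\lambda_j;\eps\Bigr).
\end{equation}
In particular, the pairings of the velocity with the fundamental weights are
\begin{equation}\label{eq:velocity}
\ip v{\omega_k}=(1-q)\,\mm(\omega_k;0),\qquad 1\le k\le r.
\end{equation}
For $q=0$ and dual Kac labels, this is the Dynkin index of a fundamental
Kirillov--Reshetikhin module divided by its dimension.
Corollary~\ref{cor:exceptional} lists the values for $G_2,F_4,E_6,E_7,E_8$. For
rates other than the two families of labels we have no such formula.

The proof of \eqref{eq:cumulants} uses the exchange relations of nonsymmetric
Macdonald polynomials \cite{KT}. Their link with stationary laws of ASEP comes
from \cite{CdGW,Can17}; see also \cite{CMW}. The idea that current cumulants
should be a limit $\mq\to1$ of such polynomials is due to Finn and Vanicat
\cite{FV}, who conjectured this for the one-species open ASEP and Koornwinder
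polynomials. Theorem~\ref{thm:cumulants} proves a multispecies counterpart for
reduced root systems; we do not treat their boundary parameters. In type $A$, the
existence of the limit in \eqref{eq:cumulants} is a form of the strong
factorization property of Do\l\k{e}ga \cite{Dol}. On the probabilistic side we
use the safe-region coupling of \cite{BP}. Their separation argument is replaced
by a pointwise comparison of transition probabilities
(Lemma~\ref{lem:domination}), which gives exponential bounds.

\section{Preliminaries}

The parameter $q\in[0,1)$ is fixed. Measures on finite sets are row vectors, and
$\one$ also denotes the column vector of ones.

\subsection{Affine Weyl groups and the affine Hecke walk}

We refer to \cite{Hum} for the geometry of alcoves. Let $R$ be a reduced
irreducible root system spanning a Euclidean space $V$ of dimension $r$. Let $W$
be its Weyl group, $w_\circ$ the longest element, $\alpha_1,\dots,\alpha_r$ the
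simple roots, $\omega_1,\dots,\omega_r$ the fundamental weights, and $\cC$ the open
dominant chamber. For $x\in V$, let $x^+$ be the point of $Wx$ in $\overline\cC$.

Let $\theta$ be either the highest root or the highest short root. We scale the
inner product so that $|\theta|^2=2$, and put $\alpha_0=-\theta$. The reflections
$s_0,\dots,s_r$ in the facets of the simplex
\[
\sA=\{x\in V:\ \ip{\alpha_i}x+\delta_{i0}>0\text{ for }0\le i\le r\}
\]
generate the affine Weyl group $\wtW=M\rtimes W$, where $M$ is the lattice spanned
by $W\theta$. We write $\tau_\beta$ for the translation by $\beta\in M$, and
\[
w(x)=\bar wx+\xi(w),\qquad \bar w\in W,\quad \xi(w)\in M .
\]
Then
\begin{equation}\label{eq:xi-step}
\xi(ws_i)=\xi(w)+\delta_{i0}\,\bar w\theta .
\end{equation}
We fix positive multiples $\beta_1,\dots,\beta_r\in M$ of
$\omega_1,\dots,\omega_r$.

The sets $w\sA$ are the \emph{alcoves}, and the reflecting hyperplanes are the
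\emph{walls}. The length $\ell(w)$ counts the walls separating $\sA$ from $w\sA$.
Every wall has the form $\{\ip\alpha x=k\}$ with $\alpha$ a positive root, and its
\emph{positive side} is $\{\ip\alpha x>k\}$.

The Hecke algebra has a basis $(T_w)_{w\in\wtW}$. The product $T_wT_{s_i}$ equals
$T_{ws_i}$ if $\ell(ws_i)>\ell(w)$, and $(1-q)T_w+qT_{ws_i}$ otherwise. Its
structure constants are nonnegative, and $T_w\mapsto T_{w^{-1}}$ is an
anti-automorphism. Given rates $c_0,\dots,c_r>0$, the law of the affine Hecke walk
started from $g$ is
\begin{equation}\label{eq:Ht}
\sum_w\Pp_g(w_t=w)\,T_w=T_gH_t,\qquad
H_t=\exp\Bigl(t\sum_ic_i(T_{s_i}-1)\Bigr).
\end{equation}
We put $\xi_t=\xi(w_t)$. The \emph{Kac rates} are
\begin{equation}\label{eq:Kac}
c_0=1,\qquad c_i=\ip{\omega_i}\theta\quad(1\le i\le r).
\end{equation}
If $\theta$ is the highest root, these are the dual Kac labels for the affine Weyl
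group of $R$. If $\theta$ is the highest short root, they are the Kac labels for
the affine Weyl group of $R^\vee$. So both weightings of \cite{Lam,AALP} are
covered in every type.

\subsection{The oriented walk}

The step from $w\sA$ to $ws_i\sA$ crosses a wall in the direction
$-\bar w\alpha_i$. As in the theory of alcove walks \cite{RY}, we call the step
\emph{positive} if it ends on the positive side, that is, if $\bar w\alpha_i<0$.

\begin{lemma}\label{lem:positive}
Let $\sigma\in W$ and $w\sA\subset\cC$. Then $w\sA$ lies on the positive side of
every wall that separates it from $\sigma\sA$. Hence all steps of a minimal
gallery from $\sigma\sA$ to $w\sA$ are positive.
\end{lemma}

\begin{proof}
If $w\sA\subset\cC$ is on the negative side of $\{\ip\alpha x=k\}$, then $k>0$.
The closure of $\sigma\sA$ contains $0$, so $\sigma\sA$ is on the negative side
too.
\end{proof}

For $u\in W$, let $p_i(u)=1$ if $u\alpha_i<0$, and $p_i(u)=q$ otherwise. The
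\emph{oriented walk} $(\hat w_t)$ moves from $w$ to $ws_i$ at rate
$c_ip_i(\bar w)$. We write $\widehat\Pp$ for its law, $u_t\in W$ for its linear
part, and $X_t=\xi(\hat w_t)-\xi(\hat w_0)$ for its displacement. Its rates are
invariant under translations by $M$.

For $z\in V$, let $\cL_i^z$ be the $W\times W$ matrix with entries
\begin{equation}\label{eq:L}
\cL_i^z(u,u\bar s_i)=p_i(u)\,e^{\delta_{i0}\ip z{u\theta}},\qquad
\cL_i^z(u,u)=-p_i(u),
\end{equation}
and all other entries zero. Put $\cL^z=\sum_ic_i\cL_i^z$. Thus $\cL^0$ generates
the Markov chain $(u_t)$.

This chain is irreducible, even for $q=0$. Indeed, every $u\ne\id$ has a positive
step that shortens it. Conversely, Lemma~\ref{lem:positive} gives a gallery of
positive steps from $\sA$ to $\tau_\beta u\sA$ when $\beta$ is deep in $\cC$. Let
$\pi$ be the stationary law. By the Perron--Frobenius theorem, the eigenvalue
$\Lambda(z)$ of $\cL^z$ with largest real part is real, simple and analytic in
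$z$. It has a positive right eigenvector $\varphi_z$, analytic in $z$, with
$\varphi_0=\one$. Set
\[
v=\nabla\Lambda(0),\qquad \Sigma=\operatorname{Hess}\Lambda(0),\qquad
\Lambda^*(x)=\sup_{z\in V}\bigl(\ip zx-\Lambda(z)\bigr).
\]

\begin{lemma}\label{lem:oriented}
For every initial state of the oriented walk, the following hold.

\emph{(i)} $X_t/t\to v$ almost surely, and $X_t/t$ satisfies a large deviation
principle with the good convex rate function $\Lambda^*$, which vanishes only at
$v$.

\emph{(ii)} The path $((X_{st}-stv)/\sqrt t)_{0\le s\le1}$ and the state $u_t$
converge jointly in law to a Brownian motion with covariance $\Sigma$ and an
independent sample from $\pi$. The matrix $\Sigma$ is positive definite.

\emph{(iii)} Every $x\in\cC$ equals $\nabla\Lambda(z)$ for some $z\in V$.
\end{lemma}

\begin{proof}
By \eqref{eq:xi-step} and \eqref{eq:L},
\begin{equation}\label{eq:martingale}
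e^{\ip z{X_t}-t\Lambda(z)}\,\varphi_z(u_t)/\varphi_z(u_0)
\end{equation}
is a martingale. Hence $\log\widehat\Ee e^{\ip z{X_t}}=t\Lambda(z)+O(1)$, and the
G\"artner--Ellis theorem \cite[Section~2.3]{DZ} gives the large deviation
statement. Differentiating \eqref{eq:martingale} at $z=0$ shows that
\[
Z_t=X_t-tv+\dot\varphi(u_t)-\dot\varphi(u_0),\qquad
\dot\varphi=\nabla_z\varphi_z|_{z=0},
\]
is a martingale with bounded jumps. Differentiating twice shows that its
covariance is $t\Sigma+O(1)$. Its predictable bracket is an additive functional of
$(u_t)$, so it is asymptotic to $t\Sigma$ almost surely. The strong law and the
invariance principle for martingales now apply. The last $t^{1/4}$ units of time
do not affect the limiting path, and they suffice for $(u_t)$ to mix. This gives
the independence in (ii).

By Lemma~\ref{lem:positive}, a minimal gallery from $\sA$ to $\tau_{\beta_k}\sA$
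gives a loop of positive steps in $W$ with displacement $\beta_k$. If
$\ip z{\Sigma z}=0$, then no transition of positive rate makes $\ip z{Z_t}$ jump.
Summing the jumps along these loops gives $\ip z{\beta_k}=0$ for all $k$, so
$z=0$.

Let $\ell_k$ be the length of the $k$th loop and $c_*=\sum_ic_i$. The matrix
$\cL^z+c_*$ is nonnegative, and its spectral radius is $\Lambda(z)+c_*$. Looking at
a diagonal entry of its $\ell_k$th power, we get
\[
\Lambda(z)+c_*\ge(\min_ic_i)\,e^{\ip z{\beta_k}/\ell_k},\qquad 1\le k\le r.
\]
A point $x\in\cC$ is a combination of the $\beta_k$ with positive coefficients.
Therefore $\Lambda(z)-\ip zx\to\infty$ as $|z|\to\infty$, and a minimizer proves
(iii).
\end{proof}

\subsection{Periodic ASEP and multispecies ASEP on a ring}\label{subsec:typeA}

In type $A$ we take $V=\{x\in\R^n:\sum x_i=0\}$,
$\alpha_i=\mathbf e_i-\mathbf e_{i+1}$ and $\theta=\mathbf e_1-\mathbf e_n$. The
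Kac rates all equal $1$. We identify $w\in\wtW$ with the affine permutation that
sends $x\in\{1,\dots,n\}$ to $\bar w(x)+n\,\xi(w)_{\bar w(x)}$. This is a group
isomorphism, under which $s_i$ exchanges $i+kn$ and $i+kn+1$ for all $k$. The
leaders are then
\begin{equation}\label{eq:leaders}
Y_i=w^{-1}(i)=\bar w^{-1}(i)-n\,\xi(w)_i .
\end{equation}

Suppose that $\xi(w)\in\sigma\cC$, and put $u=\sigma^{-1}\bar w$. By
\eqref{eq:leaders}, the $k$th leader from the right is $a_k=\sigma(n+1-k)$, and
\begin{equation}\label{eq:partial-sums}
Y_{a_1}+\dots+Y_{a_K}=n\ip{\omega_{n-K}}{\sigma^{-1}\xi(w)}+O(1).
\end{equation}
The word $\Omega(x)=n+1-u(x)$, $x\in\Z/n\Z$, has $\Omega(x)=k$ exactly when
$Y_{a_k}\equiv x\pmod n$. Moreover $u\alpha_i<0$ exactly when
$\Omega(i)<\Omega(i+1)$. So in terms of $\Omega$, the chain $(u_t)$ is the
multispecies ASEP on a ring of $n$ sites. Its projection
$\one_{\{\Omega\le K\}}$ is ASEP with $K$ particles, whose stationary law is
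uniform. We write $\nu_{n,K}$ for the periodic extension of this uniform law to
$\{0,1\}^\Z$.

\subsection{Macdonald polynomials}

Let $\wtW$ act on $y\in V$ by $w^\eps y=\bar wy+\eps\,\xi(w)$, and put
$\alpha_i^\eps(y)=\ip{\alpha_i}y+\eps\delta_{i0}$. For a weight $\nu$, let
$x^\nu$ be the function $y\mapsto e^{-\ip\nu y}$. Define
\[
\phi(a)=\frac{1-e^{-a}}{1-qe^{-a}},\qquad
(\sD_iF)(y)=\frac{F(s_i^\eps y)-F(y)}{\phi(\alpha_i^\eps(y))},\qquad 0\le i\le r.
\]
The operators $q+\sD_i$ are $\mt^{1/2}$ times the Demazure--Lusztig operators of
\cite[Section~4.3]{Mac03} and \cite[Section~2]{OS}, with equal parameters and
$(\mq,\mt)=(e^{-\eps},q)$. Our two choices of $\theta$ are the untwisted and dual
untwisted cases of \cite{OS}.

For a dominant weight $\lambda$, let $f_\lambda$ be the monic nonsymmetric
Macdonald polynomial $E_\lambda$. Define $f_\mu$ for all $\mu\in W\lambda$ by the
rule $f_{s_i\mu}=(q+\sD_i)f_\mu$, applied when $i\ge1$ and $\ip\mu{\alpha_i}>0$. We
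use the following known facts.

\smallskip
\noindent(M1) The difference $f_\mu-x^\mu$ is a linear combination of monomials
$x^\nu$ with $|\nu|<|\lambda|$. The span of the $f_\mu$, $\mu\in W\lambda$, is the
affine Hecke module generated by $E_\lambda$, so it is stable under
$\sD_0,\dots,\sD_r$. The sum $\sum_\mu f_\mu$ is the $W$-invariant Macdonald
polynomial $P_\lambda=P_\lambda(y;\eps)$. See \cite[Chapter~5]{Mac03} and
\cite[Section~2]{OS}.

\smallskip
\noindent(M2) By the Ram--Yip formula \cite{RY,OS}, each coefficient of $f_\mu$ is
a finite sum of terms, each a product of a monomial in $\mq,\mt^{\pm1/2}$ and of
factors $(1-\mt)/(1-\mq^a\mt^b)$ with $a,b>0$. The coefficients have no pole at
$\mt=0$ \cite{OS}.

\smallskip
Thus, for each $q\in[0,1)$, the coefficients are analytic near $\eps=0$ and
nonnegative for $\eps\ge0$. In particular $P_\lambda(y;\eps)>0$ for $\eps\ge0$.
Since $W$ acts irreducibly on $V$, a smooth invariant function has zero gradient
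and scalar Hessian at the origin. Taking the trace, we obtain
\begin{equation}\label{eq:hessian}
\operatorname{Hess}_y\log P_\lambda(y;\eps)\big|_{y=0}=\mm(\lambda;\eps)\,\mathrm{Id},
\end{equation}
with $\mm$ as in \eqref{eq:moment}.

The matrix $\cL_i^{\eps\lambda}$ descends from $W$ to $W\lambda$ under the map
$u\mapsto\mu=u^{-1}\lambda$. Indeed, the exponential in \eqref{eq:L} equals
$e^{\eps\delta_{i0}\ip\mu\theta}$. If $\ip\mu{\alpha_i}\ne0$, its sign is the sign
of the root $u\alpha_i$, and so it determines $p_i(u)$. If $\ip\mu{\alpha_i}=0$,
then the step fixes $\mu$ and the two entries in \eqref{eq:L} cancel. We use the
same symbol for the matrix on $W\lambda$.

\begin{lemma}[Exchange relations]\label{lem:exchange}
The row vector $f=(f_\mu)_{\mu\in W\lambda}$ satisfies
\[
f(s_i^\eps y)=f(y)\bigl(1+\phi(\alpha_i^\eps(y))\,\cL_i^{\eps\lambda}\bigr),
\qquad 0\le i\le r.
\]
\end{lemma}

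\begin{proof}
We have $x^\mu\circ s_i^\eps=e^{-\eps\delta_{i0}\ip\mu\theta}x^{\bar s_i\mu}$. If
$\ip\mu{\alpha_i}=0$, then $\sD_ix^\mu=0$. Otherwise, summing a geometric
progression gives
\[
\sD_ix^\mu\equiv
\begin{cases}
q\,x^\mu\circ s_i^\eps-x^\mu,&\ip\mu{\alpha_i}<0,\\
x^\mu\circ s_i^\eps-q\,x^\mu,&\ip\mu{\alpha_i}>0,
\end{cases}
\]
modulo monomials whose weights lie strictly between $\mu$ and $\bar s_i\mu$. Such
weights have norm less than $|\mu|$. By (M1), $\sD_if_\mu$ lies in the span of the
$f_\nu$, and so it is determined by its monomials of norm $|\lambda|$. Hence
$\sD_if=f\cL_i^{\eps\lambda}$, which is the claim.
\end{proof}

\section{Separation, cumulants and fluctuations}

In the first two subsections the rates are arbitrary, and we transfer
Lemma~\ref{lem:oriented} to the affine Hecke walk. We then compute $\Lambda$ for
the Kac rates and apply the result to periodic ASEP.

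\subsection{The drift of the oriented walk}

In type $A$ the strict ordering of the velocities can be read from
\eqref{eq:BP}. In general it follows from a minimum principle.

\begin{proposition}\label{prop:regular}
The vector $v$ lies in the open chamber $\cC$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a simple root of $R$ and $s\in W$ its reflection. The walls
orthogonal to $\alpha$ cut $V$ into strips of equal width. So $\ip\alpha v$ is a
positive multiple of the stationary net rate at which these walls are crossed,
which is the nonempty sum
\[
\sum_{(u,i):\ u\alpha_i=-\alpha}c_i\bigl(\pi(u)-q\,\pi(su)\bigr).
\]
It suffices to show that $\kappa=\min_u\pi(u)/\pi(su)$ exceeds $q$. This is clear
for $q=0$. Suppose that $q>0$ and $\kappa\le q$, and put
$F(u)=\pi(u)-\kappa\pi(su)\ge0$.

If $u\alpha_i\ne\pm\alpha$, then $p_i(su)=p_i(u)$ and
$p_i(su\bar s_i)=p_i(u\bar s_i)$, because $s$ permutes the positive roots other
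than $\alpha$. If $u\alpha_i=\pm\alpha$, then $u\bar s_i=su$. Take $u$ with
$F(u)=0$, and subtract $\kappa$ times the balance equation at $su$ from the one at
$u$. This gives
\[
\sum_{i:\,u\alpha_i\ne\pm\alpha}c_i\,p_i(u\bar s_i)F(u\bar s_i)
+(1+\kappa)\pi(su)\sum_{i:\,u\alpha_i=\pm\alpha}
c_i\bigl(p_i(su)-\kappa p_i(u)\bigr)=0.
\]
The last bracket is $q-\kappa\ge0$ if $u\alpha_i=-\alpha$, and $1-\kappa q>0$ if
$u\alpha_i=\alpha$. So every term vanishes.

It follows that the nonempty set of alcoves $w\sA$ with $F(\bar w)=0$ is closed
under steps inside a strip, and that none of them has a facet on the lower
boundary of its strip. This is impossible, since a strip is convex and so any two
of its alcoves are joined by a gallery inside it.
\end{proof}

\subsection{Comparison of the two walks}

For $\sigma\in W$, the \emph{safe region} $\cD_\sigma$ is the set of $w$ such that
$w\sA$ and all adjacent alcoves lie in $\sigma\cC$. It contains every $w$ for which
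$\xi(w)$ is deep enough in $\sigma\cC$.

\begin{lemma}[Safe-region coupling]\label{lem:safe}
While $w_t\in\cD_\sigma$, the process $\sigma^{-1}w_t$ has the jump rates of the
oriented walk.
\end{lemma}

\begin{proof}
Let $w\in\cD_\sigma$, and let $w'$ be the longer of $w$ and $ws_i$. The wall between
$\sigma^{-1}w\sA$ and $\sigma^{-1}ws_i\sA$ separates $\sigma^{-1}w'\sA$ from
$\sigma^{-1}\sA$. By Lemma~\ref{lem:positive}, $\sigma^{-1}w'\sA$ is on its
positive side. So a step increases the length exactly when its image under
$\sigma^{-1}$ is positive.
\end{proof}

The next bound also holds outside the safe regions.

\begin{lemma}\label{lem:domination}
If $w\sA\subset\sigma\cC$, then for all $t\ge0$,
\[
\Pp_\id(w_t=w)\le\widehat\Pp_{\sigma^{-1}}(\hat w_t=\sigma^{-1}w).
\]
Consequently, for every $B\subset V$,
\begin{equation}\label{eq:domination}
\Pp_\id(\xi_t^+\in B)\le\sum_{u\in W}\widehat\Pp_u(X_t\in B).
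\end{equation}
\end{lemma}

\begin{proof}
A reduced word for $w$ defines a minimal gallery from $\sigma^{-1}\sA$ to
$\sigma^{-1}w\sA$, whose steps are positive by Lemma~\ref{lem:positive}. Fix
$\beta\in M\cap\cC$ and let $g=\tau_{N\beta}\sigma^{-1}$. For large $N$, the
translate of this gallery by $N\beta$ lies in $\cD_\id$, so each of its steps
increases the length. Hence $T_gT_w=T_{gw}$. Since the structure constants are
nonnegative, \eqref{eq:Ht} gives
\[
\Pp_\id(w_t=w)\le\Pp_g(w_t=gw).
\]
As $N\to\infty$, the walk from $g$ stays in $\cD_\id$ up to time $t$ with
probability tending to one. By Lemma~\ref{lem:safe} and translation invariance, the
right side tends to $\widehat\Pp_{\sigma^{-1}}(\hat w_t=\sigma^{-1}w)$. Finally,
$\xi(w)^+=\xi(\sigma^{-1}w)$, and summing over $w$ gives \eqref{eq:domination}.
\end{proof}

\begin{theorem}[Limit theorems in all types]\label{thm:limits}
Let the rates $c_i>0$ be arbitrary, and start the affine Hecke walk from an element
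$g$ with reduced word $s_{i_1}\cdots s_{i_m}$.

\smallskip\noindent\emph{(i) Separation and law of large numbers.}
There are a random $\sigma\in W$ and a random time $T_{\rm sep}$ such that
$w_t\in\cD_\sigma$ for all $t\ge T_{\rm sep}$, and
$\Pp(T_{\rm sep}>t)\le Ce^{-ct}$ for some $c,C>0$. Almost surely,
$\xi_t/t\to\sigma v$.

\smallskip\noindent\emph{(ii) Invariance principle.}
As $t\to\infty$, the triple
\[
\sigma,\qquad
\Bigl(\frac{\sigma^{-1}\xi_{st}-stv}{\sqrt t}\Bigr)_{0\le s\le1},\qquad
\sigma^{-1}\bar w_t
\]
converges in law to a triple with independent components. The second is a Brownian
motion with covariance $\Sigma$, and the third has law $\pi$.

\smallskip\noindent\emph{(iii) The limiting chamber.}
The law of $w_\circ\sigma^{-1}$ is $\pi(1+\cL^0_{i_m})\cdots(1+\cL^0_{i_1})$.

\smallskip\noindent\emph{(iv) Large deviations.}
If $g=\id$, then $\xi_t/t$ satisfies a large deviation principle on $V$ with speed
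$t$ and rate function $x\mapsto\Lambda^*(x^+)$.
\end{theorem}

\begin{proof}
\emph{Step 1: separation.} The walk from $g$ is the walk from $\id$ after time $1$,
conditioned on the event $\{w_1=g\}$ of positive probability. So we may take
$g=\id$. Fix $\delta>0$. By \eqref{eq:domination} and
Lemma~\ref{lem:oriented}(i), the probability that $|\xi_k^+-kv|>\delta k$ is
exponentially small in the integer $k$. So is the probability of more than
$\delta k$ jumps during $[k,k+1]$. The jumps are bounded and $x\mapsto x^+$ is
Lipschitz. Hence, for every $\delta>0$,
\[
\Pp\bigl(|\xi_s^+-sv|>\delta s\text{ for some }s\ge t\bigr)
\le C_\delta e^{-c_\delta t}.
\]
By Proposition~\ref{prop:regular}, for small $\delta$ the balls of radius
$\delta s$ around the points of $sWv$ lie in distinct chambers, at distance of
order $s$ from their boundaries. For large $s$, a bounded jump cannot lead from one
ball to another. This proves (i).

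\medskip\noindent\emph{Step 2: the invariance principle.}
Fix a deterministic $T$. If $w_T\in\cD_{\sigma'}$, run an oriented walk from
$\sigma'^{-1}w_T$, coupled as in Lemma~\ref{lem:safe}. Otherwise put $\sigma'=\id$
and run it from $\id$. Conditionally on the past up to time $T$,
Lemma~\ref{lem:oriented}(ii) applies to this walk, and the limit does not depend on
the past. On $\{T_{\rm sep}\le T\}$ we have $\sigma'=\sigma$, and the oriented walk
equals $\sigma^{-1}w_t$ for all $t\ge T$. Letting $t\to\infty$ and then
$T\to\infty$ proves (ii).

\medskip\noindent\emph{Step 3: the chamber.}
We use inversion, as in \cite{Lam,BB,BP}. If $\xi(w)\in\sigma(w)\cC$ with
$\sigma(w)\in W$, put $u(w)=\sigma(w)^{-1}\bar w$. Since
$\xi(w^{-1})=-\bar w^{-1}\xi(w)$ lies in $\bar w^{-1}\sigma(w)w_\circ\cC$, we have
$u(w^{-1})=w_\circ\sigma(w)^{-1}$. By \eqref{eq:Ht}, the law of $w_t^{-1}$ is
$H_tT_{s_{i_m}}\cdots T_{s_{i_1}}$. By (i) and (ii), a sample $w$ from $H_t$ is deep
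in a chamber with probability tending to one, and the law of $u(w)$ tends to $\pi$.
There, by Lemma~\ref{lem:safe}, multiplication by $T_{s_i}$ acts on $u(w)$ by the
stochastic matrix $1+\cL_i^0$. This proves (iii).

\medskip\noindent\emph{Step 4: large deviations.}
The upper bound follows from \eqref{eq:domination} and
Lemma~\ref{lem:oriented}(i). For the lower bound, let $x\in\cC$, and choose $z$
with $\nabla\Lambda(z)=x$. Tilt the oriented walk by the martingale
\eqref{eq:martingale}. Under the tilted law $X_t/t\to x$ almost surely, as in
Lemma~\ref{lem:oriented}(i). So if $\beta\in M$ is deep enough in $\cC$, the tilted
walk from $\tau_\beta$ stays in $\cD_\id$ forever with probability at least $1/2$.
Undoing the tilt gives, for each $\delta>0$ and large $t$,
\[
\widehat\Pp_{\tau_\beta}\bigl(\hat w_s\in\cD_\id\text{ for all }s\le t,\
|X_t-tx|\le\delta t\bigr)\ge c\,e^{-t(\Lambda^*(x)+\delta|z|)}.
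\]
For every $\sigma'\in W$ we have $\Pp_\id(w_1=\sigma'\tau_\beta)>0$. Thus
Lemma~\ref{lem:safe} gives the local lower bound at $\sigma'x$. A point $x$ on the
boundary of $\cC$ is the limit of the points $(1-s)x+sv\in\cC$ as $s\downarrow0$.
By convexity, $\Lambda^*$ is at most $\Lambda^*(x)$ at these points, so the lower
bound holds on $Wx$ too.
\end{proof}

\subsection{The cumulant generating function}

From now on the rates are the Kac rates \eqref{eq:Kac}. Let $\beta\in M$ be
dominant and nonzero, and choose a reduced word
$\tau_{-\beta}=s_{i_1}\cdots s_{i_N}$. Define roots $\gamma_k$ and numbers $d_k$ by
\[
\alpha^\eps_{i_k}\bigl(s^\eps_{i_{k-1}}\cdots s^\eps_{i_1}y\bigr)
=\ip{\gamma_k}y+\eps d_k,\qquad
\gamma_k=\bar s_{i_1}\cdots\bar s_{i_{k-1}}\alpha_{i_k}.
\]
For $\eps=1$ this affine function vanishes on the $k$th wall of a minimal gallery
from $\sA$ to $\sA-\beta$. It is positive on $\sA$ and negative on $\sA-\beta$.
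Therefore $d_k\ge0$ and $\ip{\gamma_k}\beta>0$, and $\gamma_k$ is a positive root.
Put
\[
\cR_\beta(y;\eps,z)=\prod_{k=1}^N
\Bigl(1+\phi\bigl(\ip{\gamma_k}y+\eps d_k\bigr)\cL^z_{i_k}\Bigr),
\]
with $k$ increasing from left to right. Iterating Lemma~\ref{lem:exchange} gives
\begin{equation}\label{eq:qKZ}
f(y+\eps\beta)=f(y)\,\cR_\beta(y;\eps,\eps\lambda).
\end{equation}
The Kac rates enter only through the next lemma.

\begin{lemma}\label{lem:R}
The matrix $\cR_\beta(y;\eps,z)$ is nonnegative for $y\in\overline\cC$ and
$\eps\ge0$. For $s>0$, the matrix $\cR_\beta(s\beta;0,0)$ is stochastic and
irreducible. As $(y,\eps)\to0$, locally uniformly in $z$,
\begin{equation}\label{eq:R-expansion}
\cR_\beta(y;\eps,z)=1+\frac{\ip\beta y}{1-q}\,\cL^z+O(|y|^2+|\eps|).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:root-sum}
\sum_{k:\,i_k=i}\gamma_k=c_i\beta,\qquad 0\le i\le r.
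\end{equation}
For $i=0$ this follows from \eqref{eq:xi-step}, because $\xi(\tau_{-\beta})=-\beta$
and $\alpha_0=-\theta$. For $i\ge1$, the product
$\bar s_{i_1}\cdots\bar s_{i_N}$ is the identity, and telescoping gives
\[
0=\omega_i-\bar s_{i_1}\cdots\bar s_{i_N}\omega_i
=\sum_k\ip{\omega_i}{\alpha_{i_k}^\vee}\gamma_k
=\sum_{k:\,i_k=i}\gamma_k-c_i\sum_{k:\,i_k=0}\gamma_k .
\]
This proves \eqref{eq:root-sum}. Since $\phi(a)=a/(1-q)+O(a^2)$, we obtain
\eqref{eq:R-expansion}.

For $a>0$ we have $0<\phi(a)<1$. So each factor of $\cR_\beta$ is nonnegative with
positive diagonal, and it is stochastic when $z=0$. By \eqref{eq:root-sum}, every
index $i$ occurs in the word. Hence $\cR_\beta(s\beta;0,0)$ allows every transition
of the irreducible chain $(u_t)$.
\end{proof}

\begin{theorem}[Cumulants and Macdonald polynomials]\label{thm:cumulants}
Let the rates be the Kac rates, in any type and for any $q\in[0,1)$.

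\smallskip\noindent\emph{(i) The generating function.}
For every $B>0$ there are $\delta,C>0$ such that
\[
\left|\eps\log\frac{P_\lambda(y;\eps)}{P_\lambda(0;\eps)}
-\frac{\Lambda(\eps\lambda)}{2(1-q)}\,|y|^2\right|\le C(\eps+|y|^3)
\]
whenever $0<\eps\le\delta$, $|y|\le\delta$, and $\lambda$ is a dominant weight with
$|\eps\lambda|\le B$.

\smallskip\noindent\emph{(ii) All cumulants.}
For all $m\ge1$ and all dominant weights $\lambda_1,\dots,\lambda_m$, the limit in
\eqref{eq:cumulants} exists and \eqref{eq:cumulants} holds. In particular, $v$ is
given by \eqref{eq:velocity}, and
\begin{equation}\label{eq:covariance}
\ip{\omega_k}{\Sigma\omega_l}=(1-q)\,\frac{d}{d\eps}\Big|_{\eps=0}
\bigl(\mm(\omega_k+\omega_l;\eps)-\mm(\omega_k;\eps)-\mm(\omega_l;\eps)\bigr).
\end{equation}
\end{theorem}

Since $\Lambda$ is analytic, each part determines it on all of $V$.

\begin{proof}
\emph{Step 1: the generating function.}
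Put $z=\eps\lambda$. By $W$-invariance we may take $y\in\overline\cC$. By (M1) and
(M2), $|\nabla\log P_\lambda|\le|\lambda|\le B/\eps$. So moving $y$ by $O(\eps)$
changes both terms by $O(\eps)$, and we may assume that $y/\eps$ is a nonnegative
integer combination of $\beta_1,\dots,\beta_r$. Choose a path
\[
0=y_0,\ y_1,\ \dots,\ y_J=y,\qquad y_{j+1}=y_j+\eps\beta^{(j)},\qquad
\beta^{(j)}\in\{\beta_1,\dots,\beta_r\}.
\]
Dominant vectors have nonnegative inner products, so $|y_j|\le|y|$ and
$J=O(|y|/\eps)$. The vector $f(0)$ is nonnegative. Lift it to a nonnegative vector
$\tilde f$ on $W$. By \eqref{eq:qKZ},
\[
P_\lambda(y;\eps)=\tilde f\,\prod_{j<J}\cR_{\beta^{(j)}}(y_j;\eps,z)\,\one,
\qquad P_\lambda(0;\eps)=\tilde f\,\one .
\]
All these matrices are nonnegative, and the entries of $\varphi_z$ are bounded away
from $0$ and $\infty$ for $|z|\le B$. Replacing $\one$ by $\varphi_z$ therefore
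changes both logarithms by $O(1)$. By \eqref{eq:R-expansion}, entry by entry,
\[
\cR_{\beta^{(j)}}(y_j;\eps,z)\,\varphi_z
=\exp\Bigl(\frac{\ip{\beta^{(j)}}{y_j}}{1-q}\Lambda(z)+O(|y|^2+\eps)\Bigr)\varphi_z .
\]
Nonnegativity allows us to iterate these two-sided bounds. Since
$\sum_j\ip{\beta^{(j)}}{y_j}=|y|^2/(2\eps)+O(|y|)$, we get
\[
\log\frac{P_\lambda(y;\eps)}{P_\lambda(0;\eps)}
=\frac{\Lambda(z)|y|^2}{2(1-q)\eps}+O\Bigl(1+\frac{|y|^3}\eps\Bigr),
\]
which is (i).

\medskip\noindent\emph{Step 2: a formal solution of \eqref{eq:qKZ}.}
Take $\beta=\theta$ and write $\cR(s;\eps,z)=\cR_\theta(s\theta;\eps,z)$. Consider
the equations
\begin{equation}\label{eq:formal}
\cZ\cdot e^{\eps\partial_s}\psi=\psi\,\cR,\qquad\psi\,\one=1,
\end{equation}
for a scalar $\cZ$ and a row vector $\psi$ on $W$. Both are formal power series in
the independent variables $(\eps,z)$, with coefficients analytic in
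$s\in(0,\infty)$. Let $\cR_0=\cR(s;0,0)$. In degree zero, multiplying by $\one$
gives $\cZ_0=1$, so $\psi_0$ is the stationary vector of $\cR_0$. In total degree
$j\ge1$ the equations read
\[
\cZ_j\psi_0+\psi_j(1-\cR_0)=\text{(terms determined by lower degrees)},
\qquad\psi_j\one=0.
\]
They have a unique solution, because $1$ is a simple eigenvalue of $\cR_0$ by
Lemma~\ref{lem:R}. So \eqref{eq:formal} has a unique solution. At $\eps=0$ it is an
eigenvalue equation. Hence $\log\cZ(s;0,z)$ is the Taylor series in $z$ of
$\Theta(s,z)$, the logarithm of the Perron eigenvalue of $\cR(s;0,z)$.

Now fix a dominant weight $\lambda$ and consider \eqref{eq:formal} on $W\lambda$,
with $z=\eps\lambda$, for series in $\eps$ alone. The projection of $\cR_0$ is
again stochastic and irreducible, so the solution is again unique. One solution is
obtained from $(\cZ,\psi)$ by substituting $z=\eps\lambda$ and projecting. By
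\eqref{eq:qKZ} and (M2), another is the Taylor series of the pair
\[
\frac{P_\lambda((s+\eps)\theta;\eps)}{P_\lambda(s\theta;\eps)},\qquad
\frac{f(s\theta)}{P_\lambda(s\theta;\eps)}.
\]
Thus $(e^{\eps\partial_s}-1)\log P_\lambda(s\theta;\eps)
=\log\cZ(s;\eps,\eps\lambda)$, and so
\begin{equation}\label{eq:universal}
\eps\,\partial_s\log P_\lambda(s\theta;\eps)=\Xi(s;\eps,\eps\lambda),\qquad
\Xi=\frac{\eps\partial_s}{e^{\eps\partial_s}-1}\log\cZ .
\end{equation}
The formal series $\Xi(s;\eps,z)$ does not depend on $\lambda$, and
$\Xi(s;0,z)=\log\cZ(s;0,z)$.

\medskip\noindent\emph{Step 3: finite differences.}
By \eqref{eq:universal}, the coefficient of $\eps^j$ in
$\eps\,\partial_s\log P_\lambda(s\theta;\eps)$ is a polynomial in $\lambda$ of
degree at most $j$. Its part of degree $j$ is the $j$th Taylor term of
$\Theta(s,\cdot)$. Put $\lambda_J=\sum_{j\in J}\lambda_j$. The operation
$F\mapsto\sum_J(-1)^{m-|J|}F(\lambda_J)$ kills polynomials of degree less than $m$,
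and equals $\partial_{\lambda_1}\cdots\partial_{\lambda_m}$ on polynomials of
degree $m$. So for every $s>0$,
\begin{equation}\label{eq:differences}
\eps\sum_J(-1)^{m-|J|}\,\partial_s\log P_{\lambda_J}(s\theta;\eps)
=\eps^m\,\partial_{\lambda_1}\cdots\partial_{\lambda_m}\Theta(s,0)+O(\eps^{m+1}).
\end{equation}

The left side is analytic near $(s,\eps)=(0,0)$. The matrix $(\cR(s;0,z)-1)/s$ is
analytic near $(s,z)=(0,0)$, and by \eqref{eq:R-expansion} it equals
$2\cL^z/(1-q)$ at $s=0$. Its leading eigenvalue is simple there. Hence $\Theta$
extends analytically to a neighborhood of $(0,0)$, with
\[
\partial_s\Theta(0,z)=\frac{2\Lambda(z)}{1-q}.
\]
The coefficients of $\eps^0,\dots,\eps^m$ on the two sides of
\eqref{eq:differences} are thus analytic near $s=0$ and agree for $s>0$. So their
derivatives at $s=0$ agree. By \eqref{eq:hessian} and $|\theta|^2=2$, we have
$\partial_s^2\log P_\lambda(s\theta;\eps)|_{s=0}=2\,\mm(\lambda;\eps)$. This proves
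\eqref{eq:cumulants}. The cases $m=1,2$ are \eqref{eq:velocity} and
\eqref{eq:covariance}.
\end{proof}

For $q=0$, the jump chain of $(w_t)$ is the weighted reduced random walk of
\cite{Lam,AALP}. We number the nodes of the Dynkin diagram as Bourbaki does.

\begin{corollary}[Limiting directions in the exceptional types]
\label{cor:exceptional}
Let $q=0$ and let $\theta$ be the highest root. The coordinates
$\ip v{\omega_1},\dots,\ip v{\omega_r}$ of $v$ in the basis of simple coroots are
\begin{align*}
G_2:\quad&\tfrac27,\ \tfrac8{15};\\
F_4:\quad&\tfrac{18}{53},\ \tfrac{1080}{1703},\ \tfrac{132}{299},\ \tfrac6{26};\\
E_6:\quad&\tfrac6{27},\ \tfrac{24}{79},\ \tfrac{156}{378},\ \tfrac{2148}{3732},\
\tfrac{156}{378},\ \tfrac6{27};\\
E_7:\quad&\tfrac{36}{134},\ \tfrac{372}{968},\ \tfrac{5400}{10451},\
\tfrac{479952}{640871},\ \tfrac{21144}{36080},\ \tfrac{684}{1673},\ \tfrac{12}{56};\\
E_8:\quad&\tfrac{1560}{4124},\ \tfrac{103320}{185877},\ \tfrac{8412480}{11315621},\
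\tfrac{29706692280}{26994988264},\ \tfrac{295111800}{328909133},\
\tfrac{2515980}{3658621},\ \tfrac{16320}{34752},\ \tfrac{60}{249}.
\end{align*}
In types $E_6,E_7,E_8$ the vector $v$ is not parallel to the half-sum $\rho$ of the
positive roots.
\end{corollary}

\begin{proof}
Let $\mathfrak g$ be the simple Lie algebra with root system $R$. Write $[\lambda]$
for its irreducible characters and $\cW^{(k)}_m$ for the characters of its
Kirillov--Reshetikhin modules. By \cite{LNSSS}, $P_{\omega_k}=\cW^{(k)}_1$ at
$(\mq,\mt)=(1,0)$. For a character $F$, let $\ind F=\Delta F(0)/r$, where $\Delta$
is the Laplacian. Then \eqref{eq:velocity} reads
$\ip v{\omega_k}=\ind\cW^{(k)}_1/\dim\cW^{(k)}_1$. We have
\[
\ind[\lambda]=\frac{\ip\lambda{\lambda+2\rho}}{\dim\mathfrak g}\dim[\lambda],
\qquad \ind(FF')=\ind F\,\dim F'+\dim F\,\ind F'.
\]
The following characters are listed in \cite{HKOTY}, on the basis of a formula
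proved in \cite{Nak,Her}:
\begin{align*}
G_2:\quad&\cW^{(1)}_1=[\omega_1],\qquad\cW^{(2)}_1=[\omega_2]+1;\\
F_4:\quad&\cW^{(1)}_1=[\omega_1]+1,\qquad
\cW^{(2)}_1=[\omega_2]+[2\omega_4]+2[\omega_1]+1,\\
&\cW^{(3)}_1=[\omega_3]+[\omega_4],\qquad\cW^{(4)}_1=[\omega_4];\\
E_6:\quad&\cW^{(1)}_m=[m\omega_1],\qquad\cW^{(6)}_m=[m\omega_6],\qquad
\cW^{(2)}_1=[\omega_2]+1;\\
E_7:\quad&\cW^{(1)}_m=\textstyle\sum_{a\le m}[a\omega_1],\qquad
\cW^{(7)}_m=[m\omega_7],\qquad\cW^{(2)}_1=[\omega_2]+[\omega_7];\\
E_8:\quad&\cW^{(1)}_m=\textstyle\sum_{a+b\le m}[a\omega_1+b\omega_8],\qquad
\cW^{(8)}_m=\sum_{a\le m}[a\omega_8],\\
&\cW^{(2)}_1=[\omega_2]+[\omega_7]+2[\omega_1]+2[\omega_8]+1.
\end{align*}
In type $E$ the inner nodes are reached from the end nodes by the $Q$-system
\cite{Nak},
\[
(\cW^{(k)}_m)^2-\cW^{(k)}_{m+1}\cW^{(k)}_{m-1}=\prod_{l\sim k}\cW^{(l)}_m,
\]
where $l$ runs over the neighbors of $k$. Weyl's dimension formula now gives the
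table, in which each numerator is the index and each denominator is the dimension.
In type $E$ the table shows that $\ip v{\alpha_4}<\ip v{\alpha_2}$, so $v$ is not a
multiple of $\rho$.
\end{proof}

\begin{remark}
In type $D_4$ the same rule gives $\frac14,\frac{12}{29},\frac14,\frac14$. In
orthonormal coordinates this is $v=(\frac14,\frac{19}{116},\frac5{58},0)$, the
vector found in \cite{AALP}.
\end{remark}

\subsection{Fluctuations and local equilibrium for periodic ASEP}

We return to type $A$, with $n\ge2$ fixed. Let $G$ be a centered Gaussian vector
satisfying \eqref{eq:G}; the proof below shows that it exists. Write
\[
\varsigma_k^2=\operatorname{Var}G_k=\Gamma_{k,k}-2\Gamma_{k-1,k}+\Gamma_{k-1,k-1},
\]
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Fluctuations and local equilibrium at all points]
\label{thm:fluctuations}
Start the walk from any affine permutation.

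\smallskip\noindent\emph{(i) Leaders.}
After a random time with an exponential tail, the leaders keep a fixed order
$Y_{a_1}>\dots>Y_{a_n}$, and $Y_{a_k}(t)/t\to v_k$ almost surely. The process
\[
\Bigl(\frac{Y_{a_k}(st)-v_kst}{\sqrt t}\Bigr)_{1\le k\le n,\ 0\le s\le1}
\]
converges, jointly with $(a_1,\dots,a_n)$, to an independent Brownian motion whose
value at time one has the law of $G$. All $\varsigma_k$ are positive.

\smallskip\noindent\emph{(ii) Height function.}
Let $u,y\in\R$, and let $x_t=ut+y\sqrt t+o(\sqrt t)$ be deterministic integers.
Then, jointly for any finite family of such sequences,
\[
\frac{N_t(x_t)-t\,\cH_n(x_t/t)}{\sqrt t}\Longrightarrow
\frac1n\sum_{k:\,v_k>u}G_k+\frac1n\sum_{k:\,v_k=u}\bigl((G_k-y)_+-(-y)_+\bigr).
\]

\smallskip\noindent\emph{(iii) Local equilibrium.}
Let $x_t$ be deterministic integers with $x_t/t\to u$. If $u$ is not a corner, the
law of $\chi_t(x_t+\cdot)$ converges weakly to $\nu_{n,K}$, where
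$K=\#\{k:v_k>u\}$. If $u=v_k$ and $(x_t-v_kt)/\sqrt t\to y\in[-\infty,\infty]$, it
converges weakly to
\[
\Phi(y/\varsigma_k)\,\nu_{n,k-1}+\bigl(1-\Phi(y/\varsigma_k)\bigr)\,\nu_{n,k}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: velocity and covariance.}
Here $r=n-1$, and $P_{\omega_K}$ is the elementary symmetric polynomial $e_K$. All
its weights have squared norm $|\omega_K|^2=K(n-K)/n$. So \eqref{eq:velocity} gives
\[
n\ip v{\omega_{n-K}}=(1-q)\frac{K(n-K)}{n-1}=v_1+\dots+v_K .
\]
Let $K\le L$ and $d=L-K$, and put $\omega_0=\omega_n=0$. The Pieri rule
\cite[Chapter~VI, (6.24)]{Mac95}, applied to one column, reads
\[
e_Ke_L=\sum_{j=0}^{\min(K,n-L)}b_j\,P_{\omega_{K-j}+\omega_{L+j}},\qquad
b_j=\prod_{i=1}^j
\frac{(1-\mq\,q^{i-1})(1-q^{i+j+d})}{(1-\mq\,q^{i+j+d-1})(1-q^i)} .
\]
For $j\ge1$ the product contains the factor $1-\mq=\eps+O(\eps^2)$, and the other
factors telescope at $\mq=1$. Thus
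\[
b_j=\eps\kappa_j+O(\eps^2),\qquad
\kappa_j=\frac{1-q^{2j+d}}{(1-q^j)(1-q^{j+d})}.
\]
In particular $P_{\omega_K+\omega_L}=e_Ke_L+O(\eps)$ for all $K\le L$. Substituting
this back into the Pieri rule gives
\[
\log\frac{P_{\omega_K+\omega_L}}{e_Ke_L}
=-\eps\sum_{j\ge1}\kappa_j\frac{e_{K-j}e_{L+j}}{e_Ke_L}+O(\eps^2).
\]
At the origin of $V$, the $j$th ratio equals
$\binom n{K-j}\binom n{L+j}/\binom nK\binom nL$. Its Laplacian there is this value
multiplied by
\[
|\omega_{K-j}|^2+|\omega_{L+j}|^2-|\omega_K|^2-|\omega_L|^2=-\frac{2j(j+d)}n .
\]
By \eqref{eq:hessian} and \eqref{eq:covariance},
$n^2\ip{\omega_K}{\Sigma\omega_L}=\Gamma_{K,L}$. Also
$\Gamma_{n-L,n-K}=\Gamma_{K,L}$. Part (i) now follows from
\eqref{eq:partial-sums} and Theorem~\ref{thm:limits}. The $\varsigma_k$ are
positive because $\Sigma$ is positive definite on $V$.

\medskip\noindent\emph{Step 2: the height function.}
The occupied sites are the points $Y_i(t)-mn$ with $1\le i\le n$ and $m\ge1$. As in
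\cite{BP}, it follows that
\[
\Bigl|N_t(x)-\frac1n\sum_{k=1}^n\bigl(Y_{a_k}(t)-x\bigr)_+\Bigr|\le n .
\]
Subtract $t\,\cH_n(x/t)=\frac1n\sum_k(v_kt-x)_+$ term by term and apply (i). This
gives (ii).

\medskip\noindent\emph{Step 3: local equilibrium.}
Let $\Omega_t$ be the ring word of Section~\ref{subsec:typeA}, and let $K_t$ be the
number of leaders to the right of $x_t$. The $G_k$ have no atoms. So, with
probability tending to one, a fixed window around $x_t$ contains no leader. In that
case $\chi_t(x)=\one_{\{\Omega_t(x)\le K_t\}}$ throughout the window. By
Theorem~\ref{thm:limits}(ii), $\Omega_t$ is asymptotically stationary and
independent of $K_t$. Away from the corners, $K_t\to K$ in probability. At the
corner $v_k$, the probabilities of $K_t=k-1$ and $K_t=k$ tend to $\Pp(G_k<y)$ and
$\Pp(G_k>y)$. This proves (iii).
\end{proof}

If negative labels are first class particles and positive labels are holes, then
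label $0$ is a second class particle. Its position is
$Q(t)=w_t^{-1}(0)=Y_n(t)-n$.

\begin{corollary}[Second class particle]
Start from an affine permutation with reduced word $s_{i_1}\cdots s_{i_m}$, and
define the random index $k$ by $a_k=n$. Then $Q(t)/t\to v_k$ almost surely, and
$(Q(t)-v_kt)/(\varsigma_k\sqrt t)$ converges, jointly with $k$, to an independent
standard normal variable. The law of $k$ is that of $n+1-\Omega(n)$, where $\Omega$
is a stationary ring word updated once at each of the bonds $i_m,\dots,i_1$, in
this order.
\end{corollary}

\begin{proof}
The limits follow from Theorem~\ref{thm:fluctuations}(i). We have
$k=n+1-\sigma^{-1}(n)$, and by Theorem~\ref{thm:limits}(iii) the permutation
$\sigma^{-1}$ has the law of $\Omega$.
\end{proof}

The initial states $\id$ and $s_0$ give the two speed laws of \cite{BP}.

\subsection{Growing period}

\begin{theorem}[Limit shape, uniformly in the period]\label{thm:uniform}
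For the step initial condition and every $\delta>0$,
\[
\lim_{t\to\infty}\ \sup_{n\ge2}\
\Pp\Bigl(\sup_{u\in\R}\bigl|t^{-1}N_t(\floor{ut})-\cH_n(u)\bigr|>\delta\Bigr)=0.
\]
\end{theorem}

\begin{proof}
For fixed $n$ this is \eqref{eq:BP}. Passing to subsequences, we may therefore
assume that $t$ and $n$ both tend to infinity, at arbitrary relative speed. Then,
locally uniformly in $u$,
\[
\cH_n(u)=\max_{0\le K\le n}\Bigl((1-q)\frac{K(n-K)}{n(n-1)}-\frac{uK}n\Bigr)
\longrightarrow
\cH_\infty(u)=\max_{0\le p\le1}\bigl((1-q)p(1-p)-up\bigr).
\]

\medskip\noindent\emph{Step 1: a monotone construction.}
Consider functions $h:\Z\to\Z$ with $h(x-1)-h(x)\in\{0,1\}$. Give each residue
class two clocks, of rates $1$ and $q$. For all $x$ in the class, the first clock
replaces $h(x)$ by $\min\{h(x-1),h(x+1)+1\}$, and the second replaces it by
$\max\{h(x-1)-1,h(x+1)\}$. These maps preserve order and commute with adding
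constants. In $\chi_t$, all unequal pairs on congruent bonds have the same
orientation, because $w_t(x+1)-w_t(x)$ is $n$-periodic. So the process started from
$N_0(x)=(-x)_+$ has the law of $(N_t)$. Note that $N_0$ is the largest function $h$
with $h(0)=0$.

\medskip\noindent\emph{Step 2: the lower bound.}
Start $h$ from $h(0)=0$, with particle configuration of law $\nu_{n,K}$. This is a
stationary ASEP on the ring, so
\[
\Ee h_t(x)=t(1-q)\frac{K(n-K)}{n(n-1)}-\frac{xK}n .
\]
Since $h_t\le N_t$, maximizing over $K$ gives
\begin{equation}\label{eq:mean-lower}
\Ee N_t(x)\ge t\,\cH_n(x/t).
\end{equation}

\medskip\noindent\emph{Step 3: the upper bound.}
Fix $u$ and $T$, and let $y=\floor{uT}$. Since $N_s(\cdot)\le N_s(x)+(x-\cdot)_+$,
monotonicity gives $N_{s+T}(x+y)\le N_s(x)+N'$. Here $N'$ has the law of $N_T(y)$
and depends only on the clocks during $(s,s+T]$. With $m=\floor{t/T}$, iteration
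gives
\[
N_t(\floor{ut})\le N'_1+\dots+N'_m+E,\qquad E\ge0,\quad \Ee E\le m+(|u|+1)T+1,
\]
where the $N_j'$ are independent copies of $N_T(y)$. The term $E$ covers the
rounding in space and the last incomplete time interval.

The variable $N_T(y)$ is at most $|y|$ plus a Poisson variable of mean $T$. It is
determined by the clocks between the nearest bonds on either side of $y$ that do not
ring before time $T$. Any $n$ consecutive bonds have independent clocks. So, as
$n\to\infty$, $\Ee N_T(y)$ tends to the corresponding mean $\mu_T$ for ordinary ASEP
on $\Z$, and the variance stays bounded. Consequently
\[
\limsup\Ee\bigl(t^{-1}N_t(\floor{ut})-\cH_\infty(u)\bigr)_+
\le\bigl(\mu_T/T-\cH_\infty(u)\bigr)_++1/T .
\]
The hydrodynamic limit of ASEP from the step initial condition
\cite[Section~VIII.5]{Lig} states that $\mu_T/T\to\cH_\infty(u)$. Hence the left
side is zero. Together with \eqref{eq:mean-lower}, this shows that
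$t^{-1}N_t(\floor{ut})\to\cH_\infty(u)$ in $L^1$.

\medskip\noindent\emph{Step 4: uniformity in $u$.}
The functions $N_t$ and $\cH_n$ are $1$-Lipschitz, so the convergence in
probability is uniform on $[-1,1]$. For $|u|\ge1$ we have $\cH_n(u)=(-u)_+$. The
difference $N_t(x)-(-x)_+$ is nonnegative, and it is nonincreasing in $|x|$ on each
half-line. So the error for $|u|\ge1$ is at most the larger of the errors at
$u=\pm1$, plus $O(1/t)$.
\end{proof}

\end{document}
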